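\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\newcommand{\D}{\mathcal D}

\title{Cayley trees and increasing 1,2-trees: one cut at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An increasing 1,2-tree is a graph grown from vertex $1$ by joining each of the vertices $2,3,\dots$ in turn to one earlier vertex or to both ends of an earlier edge. Courtiel, Dien and Dorbec showed that these graphs, counted by triangles, match Cayley trees counted by twists (improper edges).

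We give a short bijective proof. We store a set of rooted trees on each vertex of a growing 1,2-tree and a list of rooted trees on each edge, and we repeatedly cut the tree that contains the smallest stored label. Written with generating functions, the argument is one application of the product rule.
\end{abstract}

\noindent\textbf{keywords:} Cayley trees, improper edges, chordal graphs, bijection, generating function.

\section{Introduction}

\subsection{Motivation}

Increasing 1,2-trees are the connected chordal graphs of treewidth at most $2$ whose labels, read downwards, form a perfect elimination ordering. They were introduced by Courtiel, Dien and Dorbec~\cite{cdd} with the random generation of chordal graphs in mind. The main theorem of~\cite{cdd} says that they are in bijection with Cayley trees, with triangles corresponding to twists.

Three arguments appear in~\cite{cdd}. The simplest shows that both families satisfy the same recurrence. Its substance is the insertion algorithm of Shor~\cite{shor} and of Dumont and Ramamonjisoa~\cite{dr}, recently recast as three insertion rules by Chen, Fu and Wang~\cite{cfw}. One sorts the subtrees of a vertex by their minima, shares them between this vertex and a new largest vertex, shows that the operation can be undone, and checks that the number of choices equals the number of edges of a 1,2-tree. The second argument recovers the total count by solving a partial differential equation. The third is an explicit bijection $\tau$, built in three steps on edge-labeled plane forests and justified by seven lemmas.

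The proof below works from the smallest label instead of the largest. It needs no sorting of subtrees and no recurrence, and it produces an explicit bijection directly.

Two of its ingredients are known. Lemma~\ref{lem:cut} cuts a tree along a path, as in Joyal's proof of Cayley's formula~\cite{joyal}. Its effect on improper edges was used by Sokal~\cite[Proposition~3.1]{sokal} and by Chen and Sokal~\cite[Proposition~4.3]{cs} to obtain a differential equation. Sets of trees on vertices and lists of trees on edges were used by Josuat-Verg\`es~\cite[Section~3]{jv}, with a Greg tree as the underlying graph. Our contribution is to take the 1,2-tree itself as the underlying graph. Removing a tree from a list and cutting it leaves three lists, one for each side of a new triangle.

\subsection{Definitions and results}

We identify vertices with their labels, which are distinct positive integers.

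\begin{definition}[increasing 1,2-tree]
An \emph{increasing 1,2-tree} is a simple graph on $\{1,\dots,n\}$ in which the smaller neighbors of each vertex $v\ge2$ are either a single vertex ($v$ is \emph{attached as a leaf}) or two adjacent vertices ($v$ is \emph{attached as a triangle}).
\end{definition}

If the graph has $m$ edges, then $m-n+1$ vertices are attached as triangles. This is also the number of triangles, as one sees by looking at the largest vertex of each.

\begin{definition}[twist, Cayley tree]
In a rooted tree, the edge from $x$ to a child $c$ is a \emph{twist} if the subtree rooted at $c$ (including $c$) contains a label smaller than $x$. Otherwise it is \emph{increasing}. A \emph{Cayley tree} is a tree on $\{1,\dots,n\}$, rooted at $1$.
\end{definition}

A general rooted tree may have any of its vertices as root, and children are not ordered. We write $\tw(\cdot)$ for the total number of twists in a tree, or in a set or list of trees. Sets and lists may be empty.

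\begin{theorem}[Courtiel, Dien and Dorbec~\cite{cdd}]\label{thm:main}
For all $n\ge1$ and all $m$, there is a bijection from the Cayley trees having $n$ vertices and $m-n+1$ twists to the increasing 1,2-trees having $n$ vertices and $m$ edges.
\end{theorem}

Summing over $m$ and applying Cayley's formula~\cite{cayley} gives the total count.

\begin{corollary}
The number of increasing 1,2-trees on $n$ vertices is $n^{n-2}$.
\end{corollary}

The whole proof of Theorem~\ref{thm:main} is contained in Subsections~\ref{ss:cut} and~\ref{ss:bij}, and it relies on no outside result. Subsection~\ref{ss:prop} gives an example and shows that the bijection respects blocks. Section~\ref{s:gf} is a shorter, algebraic form of Subsection~\ref{ss:bij}, for readers who only want the equality of the numbers.

\section{Proof by bijection}

\subsection{Cutting a rooted tree at its minimum}\label{ss:cut}

Let $S$ be a rooted tree with smallest label $v$, and let $r_1,\dots,r_j,v$ be the path from the root to $v$, where $j\ge0$. To \emph{cut} $S$, delete the edges of this path and the vertex $v$. What remains is a list $P$ of $j$ trees, rooted at $r_1,\dots,r_j$ in this order, and the set $Q$ of subtrees rooted at the children of $v$.

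\begin{lemma}\label{lem:cut}
Let $X$ be a finite set of labels with minimum $v$. Cutting is a bijection from rooted trees $S$ on $X$ to pairs $(P,Q)$, made of a list and a set of rooted trees whose vertex sets together partition $X\setminus\{v\}$. Moreover,
\begin{equation}\label{eq:cut}
\tw(S)=|P|+\tw(P)+\tw(Q).
\end{equation}
\end{lemma}

\begin{proof}
The inverse, which we call \emph{gluing}, joins the roots of $P$ into a path, appends $v$, and makes the roots of $Q$ the children of $v$. The $|P|$ edges of the path are twists, since $v$ lies below each of them. The edges from $v$ to its children are increasing. Every other edge survives the cut with the same subtree below it, so its type does not change.
\end{proof}

\subsection{From Cayley trees to increasing 1,2-trees, and back}\label{ss:bij}

\begin{definition}[decorated 1,2-tree]
Fix $n$. For $1\le k\le n$, an element of $\D_k$ is an increasing 1,2-tree on $\{1,\dots,k\}$ that stores a set of rooted trees on each vertex and a list of rooted trees on each edge. The vertex sets of the stored trees must partition $\{k+1,\dots,n\}$. Its \emph{weight} is
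\[
\text{number of triangles}\;+\;\text{total length of the lists}\;+\;\text{number of twists in the stored trees}.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element of $\D_1$ is a set of trees stored on vertex $1$. Joining their roots to $1$ creates no twist, so $\D_1$ is the set of Cayley trees on $n$ vertices, weighted by twists. An element of $\D_n$ stores nothing, so $\D_n$ is the set of increasing 1,2-trees on $n$ vertices, weighted by triangles. It therefore suffices to give a weight-preserving bijection $\D_{v-1}\to\D_v$ for $2\le v\le n$.

In an element of $\D_{v-1}$, the label $v$ is the minimum of the stored tree $S$ that contains it. Remove $S$ and add $v$ to the graph at the place where $S$ was stored (Figure~\ref{fig:rules}).
\begin{itemize}
\item \textbf{Rule 1.} If $S$ was on a vertex $y$, join $v$ to $y$.
\item \textbf{Rule 2.} If $S$ was on an edge $xy$ with $x<y$, write the list of this edge as $A\,S\,B$. Join $v$ to $x$ and $y$, leave the list $A$ on $xy$, and move the list $B$ to $xv$.
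\end{itemize}
In both cases, cut $S$ into $(P,Q)$, and store $P$ on the edge $yv$ and $Q$ on the vertex $v$.

\emph{The weight is preserved.} By~\eqref{eq:cut}, $P$ and $Q$ contribute exactly what the twists of $S$ did. Under Rule~2 we also lose the list entry $S$ and gain one triangle.

\emph{The step is a bijection.} Take any element of $\D_v$, and let $y$ be the largest neighbor of $v$. Glue the list on $yv$ and the set on $v$ into a tree $S$ with minimum $v$. If $y$ is the only neighbor of $v$, add $S$ to the set on $y$. Otherwise $v$ has one more neighbor $x$, which is adjacent to $y$; replace the list $A$ on $xy$ by $A\,S\,B$, where $B$ is the list on $xv$. Finally, delete $v$ from the graph. By Lemma~\ref{lem:cut}, this operation and the step above are inverse to each other.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=17pt}]
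\node at (1.3,2.9) {\textbf{Rule 1}};
\node[vx,label=above:{$S$}] at (0,0) {$y$};
\draw[->] (0.8,0.7) -- (1.6,0.7);
\node[vx] (y1) at (2.5,0) {$y$};
\node[vx,label=above:{$Q$}] (v1) at (2.5,1.6) {$v$};
\draw (y1) -- node[right] {$P$} (v1);

\node at (8.6,2.9) {\textbf{Rule 2}};
\node[vx] (x2) at (5.2,0) {$x$};
\node[vx] (y2) at (7.6,0) {$y$};
\draw (x2) -- node[below] {$A\,S\,B$} (y2);
\draw[->] (8.2,0.7) -- (9,0.7);
\node[vx] (x3) at (9.6,0) {$x$};
\node[vx] (y3) at (12,0) {$y$};
\node[vx,label=above:{$Q$}] (v3) at (10.8,1.6) {$v$};
\draw (x3) -- node[below] {$A$} (y3);
\draw (x3) -- node[above left] {$B$} (v3);
\draw (y3) -- node[above right] {$P$} (v3);
\end{tikzpicture}
\caption{The step $\D_{v-1}\to\D_v$. The tree $S$ has minimum $v$ and is cut into $(P,Q)$. All trees not shown stay where they are.}
\label{fig:rules}
\end{figure}

\subsection{Properties of the bijection}\label{ss:prop}

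Let $\sigma:\D_1\to\D_n$ be the composition of the steps. Table~\ref{tab:example} computes it for the Cayley tree with edges $15,56,63,64,42,27$, which has four twists. We write $r[S_1,\dots,S_i]$ for the tree with root $r$ and subtrees $S_1,\dots,S_i$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
$v$ & joined to & stored trees after the step & weight\\
\hline
1 & & $\{5[6[3,4[2[7]]]]\}$ on $1$ & $0+0+4$\\
2 & $1$ & $(5,\,6[3],\,4)$ on $12$; \ $\{7\}$ on $2$ & $0+3+1$\\
3 & $1,2$ & $(5)$ on $12$; \ $(4)$ on $13$; \ $(6)$ on $23$; \ $\{7\}$ on $2$ & $1+3+0$\\
4 & $1,3$ & $(5)$ on $12$; \ $(6)$ on $23$; \ $\{7\}$ on $2$ & $2+2+0$\\
5 & $1,2$ & $(6)$ on $23$; \ $\{7\}$ on $2$ & $3+1+0$\\
6 & $2,3$ & $\{7\}$ on $2$ & $4+0+0$\\
7 & $2$ & none & $4+0+0$\\
\hline
\end{tabular}
\caption{Four twists become four triangles. The first two columns describe the image.}
\label{tab:example}
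\end{table}

The bijection $\tau$ of~\cite{cdd} sends each block (bridge or maximal 2-connected subgraph) to a subtree with a single increasing edge. The map $\sigma$ has the corresponding property. We expect that in fact $\sigma=\tau^{-1}$, but we neither prove nor use this.

\begin{proposition}
Let $T$ be a Cayley tree. For a vertex $c$, let $C(c)$ be the set of vertices connected to $c$ by a path of twists, including $c$. The blocks of $\sigma(T)$ have the vertex sets $\{x\}\cup C(c)$, one for each increasing edge of $T$ from a vertex $x$ to a child $c$. In particular, $\sigma$ fixes every tree without twists.
\end{proposition}

\begin{proof}
In an element of $\D_k$, \emph{link} the two ends of each stored twist, the root of each tree in a list to the larger end of its edge, and each vertex attached as a triangle to the larger of its two smaller neighbors. The links split $\{1,\dots,n\}$ into connected \emph{classes}. Call $(x,c)$ an \emph{anchor} if it is a stored increasing edge from $x$ to $c$, or $c$ is the root of a tree stored on $x$, or $c$ is attached to $x$ as a leaf. In $\D_1$, the classes are the sets $C(c)$ and the anchors are the increasing edges of $T$.

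A step replaces the path of links $r_1,\dots,r_j,v$ by a star centered at $v$. Rule~2 also replaces the links from $y$ to the roots of $S$ and $B$ by a link $yv$ and links from $v$ to the roots of $B$. So the classes never change. An anchor changes only under Rule~1, where $(y,\text{root of }S)$ becomes $(y,v)$, and its second entry stays in the same class.

It remains to see that in $\D_n$ the blocks are the sets $\{x\}\cup(\text{class of }c)$, one for each anchor $(x,c)$, with $x$ the smallest vertex of the block. This follows by adding the vertices in order. A leaf creates a new block, class and anchor. A vertex attached to $xy$, with $x<y$, joins the block of $xy$ and the class of $y$. By induction, that class is the block minus its smallest vertex.
\end{proof}

\section{Proof by generating functions}\label{s:gf}

Let $R=\sum_S t^{\tw(S)}z^{|S|}/|S|!$, where $S$ runs over rooted trees labeled by $1,\dots,|S|$. Then $V=e^R$ counts sets of rooted trees, and $E=1/(1-tR)$ counts lists of rooted trees with an extra factor $t$ per entry. Differentiation in $z$ removes the smallest label, so Lemma~\ref{lem:cut} says that $R'=VE$. Hence
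\begin{equation}\label{eq:grammar}
V'=V\cdot VE,\qquad E'=E\cdot tVE^2 .
\end{equation}
For $t=1$ these are the rules of the grammar of Dumont and Ramamonjisoa~\cite{dr}. We read $V$ as a vertex, $E$ as an edge and $t$ as a triangle.

\begin{proof}[Second proof of Theorem~\ref{thm:main}]
For an increasing 1,2-tree $G$ with $k$ vertices and $m$ edges, put $w(G)=t^{m-k+1}V^kE^m$. By~\eqref{eq:grammar} and the product rule,
\[
w(G)'=k\,w(G)\,VE+m\,w(G)\,tVE^2 .
\]
This is the sum of $w$ over the $k$ ways to attach a leaf to $G$ and the $m$ ways to attach a triangle. The one-vertex graph has $w=V$, so $V^{(n-1)}=\sum_G w(G)$, summed over the increasing 1,2-trees on $n$ vertices. Now set $z=0$, where $V=E=1$. The right side counts these graphs by triangles. The left side counts, by twists, the sets of rooted trees on the $n-1$ labels $2,\dots,n$, that is, the Cayley trees on $n$ vertices.
\end{proof}

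\section{Conclusion}

Cayley trees and increasing 1,2-trees are the two ends of a chain $\D_1,\dots,\D_n$, whose consecutive terms differ by a single cut. Triangles appear because one list gives rise to three: the entries before $S$, the entries after $S$, and the path inside $S$.

The study of increasing $(\le k)$-trees for $k\ge3$, proposed in~\cite{cdd}, is not addressed here. It would be interesting to know whether a natural structure can be stored on the larger cliques, so that the same proof applies.

\end{document}
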